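\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\VOLUME}{\ensuremath{\mathsf{VOLUME}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Conn}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\lf}{\mathsf{left}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\hint}{\mathsf{hint}}
\newcommand{\pa}{\mathsf{par}}
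\newcommand{\0}{\varnothing}
\newcommand{\adr}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The sublogarithmic gap for local computation algorithms]{A Local Lemma for connected constraints and the exact sublogarithmic gap for local computation algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local computation algorithm (LCA) answers queries about a solution to a graph problem by probing a few vertices of the input. Brandt, Grunau, and Rozho\v{n} proved that every locally checkable labeling problem with a randomized LCA making $o(\sqrt{\log n})$ probes has a deterministic LCA making $O(\log^* n)$ probes, and they conjectured that $o(\log n)$ is enough. We disprove this conjecture and find the correct threshold. The speedup holds for every problem solvable with $o(\log n/\log\log n)$ probes, and there is a problem whose randomized probe complexity is $\Theta(\log n/\log\log n)$. The speedup follows from a deterministic Lov\'asz Local Lemma for constraints supported on connected sets, which we prove by making the shattering argument of Bernshteyn and Weilacher recursive.
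\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Locally checkable labelings and local computation algorithms}

This paper belongs to the complexity theory of local computation, which classifies graph problems by how much of the input must be read to produce a small piece of a solution. We first fix some notation. Logarithms are binary, and $[n] \coloneqq \{1,\ldots,n\}$. Graphs are simple and, except in Theorem~\ref{theo:LLL} and Corollary~\ref{corl:Borel}, finite. We write $B_G(v,r)$ for the set of vertices at distance at most $r$ from $v$, and $G^s$ for the graph on $V(G)$ joining distinct vertices at distance at most $s$. A nonempty set $S \subseteq V(G)$ is \textbf{connected} if the induced subgraph $G[S]$ is. A \textbf{half-edge} is a vertex together with an edge incident to it.

The problems we study were introduced by Naor and Stockmeyer \cite{NS}.

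\begin{defn}[LCL problems]
Fix $\Delta \geq 2$. An \textbf{instance} is a graph of maximum degree at most $\Delta$, not necessarily connected, whose vertices and half-edges carry input labels from a fixed finite set. A \textbf{locally checkable labeling (LCL) problem} $\Pi$ of radius $r$ asks for output labels, again from a finite set, such that for every vertex $v$, the labeled ball of radius $r$ rooted at $v$ belongs to a prescribed list of isomorphism types. If it does not, we say that $v$ \textbf{fails}.
\end{defn}

Proper coloring, maximal matching, and sinkless orientation are typical examples. In Linial's \LOCAL{} model \cite{Linial}, an algorithm running in $T$ rounds computes the output at each vertex from its entire ball of radius $T$, in which the vertices carry distinct identifiers. Local computation algorithms \cite{RTVX,ARVX} pay instead for each vertex they read.

\begin{defn}[Local computation algorithms]\label{defn:LCA}
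Let the vertices of an $n$-vertex instance have distinct identifiers from $[n]$, and let the half-edges at each vertex be numbered; the numbers are called \textbf{ports}. The \textbf{record} of a vertex lists its input label and, for each port, the input label of that half-edge and the identifier of the other endpoint. A \textbf{probe} names any identifier and returns the corresponding record.

A \textbf{randomized LCA} receives $n$, the identifier of a queried vertex, and a random \textbf{seed} that is common to all queries. It makes probes adaptively and returns the output labels of the queried vertex and its half-edges. It \textbf{solves} $\Pi$ if, for every instance and all identifiers and ports, its answers form a solution with probability at least $1 - 1/n$. Its \textbf{probe complexity} is the largest number of probes it spends on one query.
\end{defn}

Since $\Delta$ is fixed, letting a probe reveal one neighbor at a time changes the complexity only by a constant factor. The \VOLUME{} model of Rosenbaum and Suomela \cite{RS} is a restriction of this model. In it, identifiers come from a range of size $n^{O(1)}$, only identifiers already seen may be probed, and the seed is replaced by independent random strings stored in the records. An LCA can simulate a \VOLUME{} algorithm with the same number of probes.

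A recurring phenomenon in this area is that long ranges of complexities contain no LCL problems. For instance, Chang, Kopelowitz, and Pettie \cite{CKP} showed that a deterministic \LOCAL{} algorithm with $o(\log n)$ rounds can always be replaced by one with $O(\log^* n)$ rounds. For probe complexity, the following is known.

\begin{theo}[{Brandt--Grunau--Rozho\v{n} \cite[Theorem 1.2]{BGR}}]\label{theo:BGR}
An LCL problem that has a randomized LCA with $o(\sqrt{\log n})$ probes has a deterministic LCA with $O(\log^* n)$ probes.
\end{theo}

The same authors proved that the randomized probe complexity of the Lov\'asz Local Lemma, under a polynomial criterion and for bounded degree, is $\Theta(\log n)$. They proposed that nothing lies in between:

\begin{conj}[{Brandt--Grunau--Rozho\v{n} \cite[Conjecture 1.3]{BGR}}]\label{conj:BGR}
An LCL problem that has a randomized LCA with $o(\log n)$ probes has a deterministic LCA with $O(\log^* n)$ probes.
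\end{conj}

Above $\log n$, many complexities are now known to occur: Peng \cite{Peng} recently realized $\Theta(\log^k n)$ for all integers $k \geq 1$ and $\tilde\Theta(n^x)$ for all rational $x \in (0,1]$. Below $\log n$, we know of no improvement on Theorem~\ref{theo:BGR} for general bounded degree graphs, and the survey of the \VOLUME{} landscape in \cite{Peng} marks the range from $\sqrt{\log n}$ to $\log n$ as unknown.

We determine where the gap ends. Our first main result extends it to $\log n/\log\log n$, and requires a fast algorithm for only one input size.

\begin{tcolorbox}
\begin{theo}[The gap]\label{theo:gap}
For every LCL problem $\Pi$, there are $c, N_0 > 0$ with the following property. Suppose that for some $N \geq N_0$, a randomized LCA solves $\Pi$ on $N$-vertex instances with at most $c\log N/\log\log N$ probes. Then $\Pi$ can be solved deterministically in $O(\log^* n)$ \LOCAL{} rounds, and also by a deterministic \VOLUME{} algorithm (hence by a deterministic LCA) with $O(\log^* n)$ probes.
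\end{theo}
\end{tcolorbox}

Our second main result shows that Theorem~\ref{theo:gap} is optimal up to the value of $c$.

\begin{tcolorbox}
\begin{theo}[A problem at the threshold]\label{theo:example}
There is an LCL problem $\Pi^\star$ whose randomized LCA probe complexity is $\Theta(\log n/\log\log n)$. In particular, Conjecture~\ref{conj:BGR} is false.
\end{theo}
\end{tcolorbox}

No promise is placed on the instances of $\Pi^\star$. The upper bound holds with error probability $n^{-\gamma}$ for any fixed $\gamma$, as the definitions in \cite{BGR} require.

The factor $\log\log n$ has a simple source. With $t$ probes an algorithm can read a permutation of $\Theta(t)$ objects, that is, $\Theta(t \log t)$ bits, from the cycle structure of the graph. The problem $\Pi^\star$ asks for one permutation that differs from all those written in the instance, and a random one works once $t \log t$ exceeds a constant multiple of $\log n$. Two ingredients of the construction come from earlier work. Using shared randomness to write the same string in many places, and comparing it with the input, is the idea behind the separation of shared and private randomness in the \LOCAL{} model by Balliu et al.\ \cite{shared}. Making a root fetch a bit from a distant leaf comes from the leaf coloring problem of \cite{RS}.

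\subsection{The Local Lemma for connected constraints}

A \textbf{constraint} with \textbf{domain} $S$ is a set $B \subseteq [q]^S$ of forbidden colorings of a finite set $S$. Its probability is $\Prob[B] \coloneqq |B|/q^{|S|}$, and a coloring $f$ \textbf{satisfies} it if $f|_S \notin B$. Our starting point is the following version of the Lov\'asz Local Lemma (LLL).

\begin{theo}[{Bernshteyn--Weilacher \cite[\S3.1]{BW}}]\label{theo:BW}
Consider a Borel family of constraints on a standard Borel space. Suppose that each has probability at most $p$ and that its domain meets the domains of at most $d$ others. Suppose also that the space has a Borel partition into finite sets such that each domain meets at most $s$ of them. If $p\,(e(d+1))^s \leq 1$, then some Borel coloring satisfies all the constraints.
\end{theo}

The proof in \cite{BW} uses the method of conditional probabilities, in a way related to the work of Fischer and Ghaffari \cite{FG}. The partition \emph{shatters} each constraint into at most $s$ pieces. The parts are colored in turn, and the conditional probability of a constraint grows by a bounded factor once per piece, however many variables that piece contains.

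An algorithm that makes few probes leads to constraints whose domains are connected sets of size at most $s$ in a graph of maximum degree $\Delta$. Here $d = \Delta^{O(s)}$, and in an arbitrary graph we have no useful partition other than the one into singletons. Theorem~\ref{theo:BW} then needs $p \leq 2^{-O(s^2)}$. Since $p$ will be about $1/n$, this only reaches the range of Theorem~\ref{theo:BGR}.

We do better by shattering each constraint separately and recursively. A connected set of size $s$ splits into at most $\Delta + 1$ connected pieces of size at most $s/2$. We pay a factor $\Delta^{O(s)}$ once per piece, and then regard the task of keeping that payment small as a new constraint on the piece. There are $\log s$ levels, each costing $2^{O(s)}$.

\begin{tcolorbox}
\begin{theo}[LLL for connected constraints]\label{theo:LLL}
Let $\Delta, s \geq 2$ and $C \coloneqq (\Delta+3)\log(2\Delta^2)$. Let $G$ be a graph, possibly infinite, of maximum degree at most $\Delta$. Suppose that every connected set $S$ of size at most $s$ carries a constraint $B_S \subseteq [q]^S$ with
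\[
\Prob[B_S] \,\leq\, s^{-Cs}.
\]
Given a proper $m$-coloring of $G^s$, one can find $f \colon V(G) \to [q]$ satisfying all these constraints by a fixed rule that computes $f(u)$ from the graph, the given coloring, and the constraints inside $B_G(u,ms)$.
\end{theo}
\end{tcolorbox}

In contrast to Theorem~\ref{theo:BW}, pieces of different constraints overlap, and their vertices are colored in an interleaved order. We handle this by keeping a separate multiplicative factor for each piece. Bounding a conditional probability by a product of locally maintained factors is also the approach of Brandt, Maus, and Uitto \cite{BMU} and Brandt, Grunau, and Rozho\v{n} \cite{BGR20} to the criterion $p\,2^d < 1$. That criterion is far too strong for us, as $d$ is exponential in $s$.

\subsection{Consequences and a remaining question}

Theorem~\ref{theo:gap} applies to \VOLUME{} algorithms, so it widens the gap in that model too.

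\begin{tcolorbox}
\begin{corl}[The gap in the \VOLUME{} model]\label{corl:volume}
The randomized \VOLUME{} complexity of every LCL problem is either $O(\log^* n)$ or $\Omega(\log n/\log\log n)$.
\end{corl}
\end{tcolorbox}

Bernshteyn and Weilacher \cite{BW} obtain Borel solutions from randomized algorithms with $o(\log n)$ \emph{rounds} on graphs of finite asymptotic separation index. If \emph{probes} are bounded instead, no assumption on the graph is needed beyond bounded degree.

\begin{tcolorbox}
\begin{corl}[Borel solutions]\label{corl:Borel}
If an LCL problem $\Pi$ has a randomized LCA with $o(\log n/\log\log n)$ probes, then $\Pi$ has a Borel solution on every Borel graph of maximum degree at most $\Delta$ with Borel input labels.
\end{corl}
\end{tcolorbox}

Conjecture~\ref{conj:BGR} concerns LCAs, and our algorithm for $\Pi^\star$ uses their shared seed. We do not settle the analogous question for private randomness.

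\begin{ques}
Can $\log n/\log\log n$ be replaced by $\log n$ in Corollary~\ref{corl:volume}? Can $s^{-Cs}$ be replaced by $2^{-O(s)}$ in Theorem~\ref{theo:LLL}, if the rule is allowed a larger constant radius?
\end{ques}

\section{Preliminaries}

\subsection{Connected sets}

We need two standard facts.

\begin{lemma}\label{lem:connected}
Let $G$ have maximum degree at most $\Delta$, and let $K \coloneqq 2\Delta^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:count} For every vertex $u$, the sum of $K^{-|S|}$ over the finite connected sets $S \ni u$ is at most $1$.
\item\label{item:split} Every finite connected set $S$ with $|S| \geq 2$ can be partitioned into at least $2$ and at most $\Delta+1$ connected sets of size at most $|S|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected set of size $j$ containing $u$ is the vertex set of a walk of length $2(j-1)$ from $u$, obtained by touring a spanning tree. There are thus at most $\Delta^{2(j-1)}$ such sets, which gives \ref{item:count}. For \ref{item:split}, a spanning tree of $G[S]$ has a vertex whose removal leaves components of size at most $|S|/2$. Take these components and the vertex itself.
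\end{proof}

\subsection{Coloring powers of graphs}

\begin{theo}[Linial \cite{Linial}; Even--Medina--Ron \cite{EMR}]\label{theo:coloring}
For all $\Delta$ and $s$, there is $m$ such that for $n$-vertex graphs $G$ of maximum degree at most $\Delta$, a proper $m$-coloring of $G^s$ can be computed deterministically in $O(\log^* n)$ \LOCAL{} rounds, and also by a deterministic \VOLUME{} algorithm with $O(\log^* n)$ probes.
\end{theo}

The cited papers treat $s=1$; see \cite[\S1.2]{RS} for the formulation in the \VOLUME{} model. The general case follows because $G^s$ has bounded degree, and a round or a probe in $G^s$ costs $O(1)$ rounds or probes in $G$.

\section{Proofs of the positive results}

\subsection{Proof of Theorem~\ref{theo:LLL}}

Set $K \coloneqq 2\Delta^2$ and $p \coloneqq s^{-Cs}$, and let $\Conn$ be the family of connected sets of size at most $s$. The given coloring of $G^s$ is injective on each $S \in \Conn$. Hence, for $|S| \geq 2$, we can choose a partition of $S$ as in Lemma~\ref{lem:connected}\ref{item:split} by a rule that depends only on the colored graph $G[S]$. We call its members the \textbf{pieces} of $S$ and write $Q \prec S$ if $Q$ is one of them. A set $Q \in \Conn$ may be a piece of many sets.

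For a partial function $f$ from $V(G)$ to $[q]$, let $\Prob[B_S \mid f]$ be the probability that $B_S$ is violated when the uncolored vertices of $S$ are colored uniformly at random.

\begin{defn}[States and potentials]
A \textbf{state} $(f,\phi)$ consists of a partial function $f$ from $V(G)$ to $[q]$ and a positive real number $\phi(S,Q)$ for each pair $Q \prec S$. The \textbf{potential} of $Q \in \Conn$ in this state is
\begin{equation}\label{eq:potential}
M(Q) \,\coloneqq\, 1 \,+\, \frac{\Prob[B_Q \mid f]}{p} \,+\, \sum_{S \,:\, Q \prec S} K^{-|S|}\,\phi(S,Q).
\end{equation}
\end{defn}

In the \textbf{initial state}, $f$ is empty and $\phi \equiv 1$. By Lemma~\ref{lem:connected}\ref{item:count}, its potentials $M_0(Q)$ are at most $3$. We call a state \textbf{good} if
\begin{align}
M(S) \,&=\, M_0(S) \prod_{Q \prec S} \phi(S,Q) &&\text{for all $S \in \Conn$ with $|S| \geq 2$, and} \label{eq:G1}\\
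M(\{u\}) \,&\leq\, 3 &&\text{for all } u \in V(G). \label{eq:G2}
\end{align}
The initial state is good. Informally, $\phi(S,Q)$ records the growth of $M(S)$ caused by the vertices of $Q$, and the last term of \eqref{eq:potential} makes $Q$ responsible for that growth.

The \textbf{data} of $S \in \Conn$ consist of $B_S$, the restriction of $f$ to $S$, the pieces $Q$ of $S$, and the numbers $\phi(S,Q)$. The next lemma is the inductive step.

\begin{lemma}\label{lem:step}
Let $(f,\phi)$ be a good state and let $u$ be uncolored. Then one can color $u$ and update $\phi$ so that the state remains good, reading and changing only the data of sets $S \in \Conn$ that contain $u$.
\end{lemma}
\begin{proof}
For each $y \in [q]$, we define a state $(f_y,\phi_y)$, whose potential we denote by $M_y$. Let $f_y$ extend $f$ by $f_y(u) \coloneqq y$. For $Q \prec S$, let
\begin{equation}\label{eq:update}
\phi_y(S,Q) \,\coloneqq\, \begin{cases} \phi(S,Q)\, M_y(S)/M(S) &\text{if } u \in Q,\\ \phi(S,Q) &\text{if } u \notin Q.\end{cases}
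\end{equation}
This is a valid definition by downward recursion on $|S|$, since $M_y(S)$ involves only the numbers $\phi_y(S',S)$ with $|S'| > |S|$. All potentials are at least $1$, so $\phi_y$ is positive.

If $u \notin S$, then neither side of \eqref{eq:G1} changes. If $u \in S$ and $|S| \geq 2$, then exactly one piece of $S$ contains $u$, so both sides are multiplied by $M_y(S)/M(S)$. Thus \eqref{eq:G1} holds for every $y$. Likewise, $M_y(\{v\}) = M(\{v\})$ for $v \neq u$.

We claim that for all $S \in \Conn$ containing $u$,
\begin{equation}\label{eq:average}
\frac{1}{q}\sum_{y \in [q]} M_y(S) \,=\, M(S).
\end{equation}
We use downward induction on $|S|$. The average of $\Prob[B_S \mid f_y]$ over $y$ is $\Prob[B_S \mid f]$. If $S \prec S'$, then by \eqref{eq:update} and the inductive hypothesis for $S'$, the average of $\phi_y(S',S)$ is $\phi(S',S)$. Substituting into \eqref{eq:potential} gives \eqref{eq:average}.

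By \eqref{eq:average} with $S = \{u\}$, there is $y$ with $M_y(\{u\}) \leq M(\{u\}) \leq 3$. For the least such $y$, the state $(f_y,\phi_y)$ is good. Only sets containing $u$ were used to compute it.
\end{proof}

Next we show that in a good state all potentials are bounded, and not just those of singletons.

\begin{lemma}\label{lem:bound}
In a good state, $M(S) \leq 3^{2|S|-1} K^{(\Delta+1)|S|\log|S|}$ for all $S \in \Conn$.
\end{lemma}
\begin{proof}
We use induction on $j \coloneqq |S|$, the case $j=1$ being \eqref{eq:G2}. Let $j \geq 2$ and let $Q_1, \ldots, Q_l$ be the pieces of $S$. By \eqref{eq:potential}, $\phi(S,Q_i) \leq K^{j} M(Q_i)$. We have $2 \leq l \leq \Delta+1$, $\sum_i |Q_i| = j$, and $\log|Q_i| \leq \log j - 1$. Hence \eqref{eq:G1} yields
\[
M(S) \,\leq\, 3\, K^{(\Delta+1)j} \prod_{i=1}^l M(Q_i) \,\leq\, 3^{1+2j-l}\, K^{(\Delta+1)j + (\Delta+1)j(\log j - 1)} \,\leq\, 3^{2j-1} K^{(\Delta+1) j \log j}. \qedhere
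\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:LLL}]
Starting from the initial state, we go through the $m$ color classes of $G^s$ in order and apply Lemma~\ref{lem:step} to all vertices of the current class at once. No member of $\Conn$ contains two vertices of one class, so these applications use the data of disjoint families of sets. The quantities in \eqref{eq:G1} or \eqref{eq:G2} for a given set are changed only by a step at a vertex of that set. Hence the state remains good.

In each of the $m$ phases, the new data of a set $S$ depend only on the old data of the sets in $\Conn$ that meet $S$, and these lie within distance $s-1$ of $S$. So the final value $f(u)$ is determined inside $B_G(u,ms)$.

At the end $f$ is total. Since $9 \leq K^2$ and $s \geq 2$, Lemma~\ref{lem:bound} shows that for every $S \in \Conn$,
\[
\Prob[B_S \mid f] \,\leq\, p\,M(S) \,<\, p\, 9^s K^{(\Delta+1)s\log s} \,\leq\, p\, K^{(\Delta+3)s\log s} \,=\, p\, s^{Cs} \,=\, 1.
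\]
The left-hand side is $0$ or $1$, so $f$ satisfies $B_S$.
\end{proof}

\subsection{From the LLL to the gap}\label{subsec:gap}

Here we prove Theorem~\ref{theo:gap}. As in the reduction of Chang and Pettie \cite{CP}, we run the algorithm for a fixed size $N$ on a much larger graph and treat its failures as constraints. Probes to unseen identifiers are answered by dummy vertices, following G\"o\"os, Hirvonen, Levi, Medina, and Suomela \cite{GHLMS}.

Let $\Pi$ have radius $r$, and let $\A$ be a randomized LCA that solves it on $N$-vertex instances with at most $t \coloneqq \lfloor c\log N/\log\log N\rfloor$ probes. We choose $c$ and $N_0$ below, with $N_0$ large enough that $t \geq 1$. Extend $\A$ arbitrarily so that it halts within $t$ probes and returns labels on every sequence of answers, consistent or not. Set
\[
s \,\coloneqq\, \Delta^{r+1}(1+\Delta t).
\]

Let $G$ be an instance of any size with a port numbering. Let $\omega$ be a seed and let $x \colon V(G) \to [N]$ be any function. The \textbf{simulation at $u \in V(G)$} runs $\A$ with size $N$, seed $\omega$, and query $x(u)$. It maintains a set of \textbf{known} vertices, initially $\{u\}$. A probe to an identifier $i$ is answered as follows.
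\begin{itemize}
\item If exactly one known vertex $u'$ has $x(u') = i$, return the record of $u'$, with the values of $x$ as identifiers. The neighbors of $u'$ become known.
\item Otherwise, return the record of an isolated vertex with some fixed input label.
\end{itemize}
The known set is connected and has at most $1+\Delta t$ elements, and the simulation reads $x$ only on this set. The answers of all the simulations form an output labeling of $G$, which we call the \textbf{simulated labeling}.

For $v \in V(G)$, let $S(v)$ be the union of the final known sets of the simulations at the vertices of $B_G(v,r)$. This set is connected, contains $B_G(v,r)$, and has size at most $s$.

Consider a pair $(v,S)$, where $S \supseteq B_G(v,r)$ is connected and $|S| \leq s$. Its \textbf{shape} is the isomorphism type of $G[S]$ rooted at $v$, together with the input labels and ports of the vertices of $S$. Ports that lead out of $S$ are included and marked as \textbf{dangling}. Each vertex has boundedly many possible labels, and each of its $\Delta$ ports is absent, is dangling, or leads to one of at most $s$ vertices. So there are at most $s^{C_1 s}$ shapes, where $C_1$ depends only on $\Pi$.

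Let $E(v,S)$ be the event that $S(v) = S$ and $v$ fails in the simulated labeling. It depends only on $\omega$, $x|_S$, and the shape of $(v,S)$. Indeed, these data suffice to carry out the simulations until the record of a vertex with a dangling port is needed, and if that happens, then $S(v) \neq S$.

\begin{claim}\label{claim:shape}
Suppose that $N \geq (\Delta+1)s$. If $\omega$ is a random seed and $x|_S$ is independent and uniformly random, then $\Prob[E(v,S)] \leq 3(\Delta+1)^2s^2/N$.
\end{claim}
\begin{proof}
Build an instance $H$ from $G[S]$ by attaching a new leaf at each dangling port and then adding isolated dummy vertices, with the fixed input label, until there are $N$ vertices. Let $V_0$ be the set of non-dummy vertices, so $|V_0| \leq (\Delta+1)s$. The pair $(v,S)$ has the same shape in $H$ as in $G$, so we may compute the probability in $H$, with $x$ uniformly random on $V_0$. No dummy vertex ever becomes known.

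The probability that $x$ is not injective on $V_0$ is at most $|V_0|^2/N$. Call a probe \emph{lucky} if it names $x(u')$ for some $u' \in V_0$ that is not yet known. Given the seed and the history of a simulation, the value of $x$ at an unknown vertex is uniform, so each probe is lucky with probability at most $|V_0|/N$. The simulations at the vertices of $B_H(v,r)$ make at most $s$ probes in total.

Suppose that $x$ is injective on $V_0$ and none of these probes is lucky. Give the unused identifiers to the dummy vertices in a fixed order. Then the simulations coincide with the actual runs of $\A$ on $H$, and so $E(v,S)$ implies that $\A$ errs on $H$. For each injective $x$, this has probability at most $1/N$ over $\omega$. Altogether, $\Prob[E(v,S)] \leq (|V_0|^2 + s|V_0| + 1)/N \leq 3(\Delta+1)^2s^2/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gap}]
Sum Claim~\ref{claim:shape} over all shapes that occur in some instance, and average over the seed. This gives a single seed $\omega$, independent of $G$, such that for every $(v,S)$ in every instance, the probability of $E(v,S)$ over $x$ alone is at most $3(\Delta+1)^2s^2\, s^{C_1s}/N$. Fix this seed.

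For a connected set $S$ of size at most $s$, let $B_S \subseteq [N]^S$ be the union of the events $E(v,S)$ over all $v$ with $B_G(v,r) \subseteq S$. Then $\Prob[B_S] \leq s^{C_2 s}/N$, where $C_2$ depends only on $\Pi$.

Let $C$ be as in Theorem~\ref{theo:LLL}. Since $s \leq 2\Delta^{r+2}t$, we can choose $c$ so that
\[
s \,\leq\, \frac{\log N}{(C+C_2)\log\log N}.
\]
For $N_0$ large, this gives $N \geq (\Delta+1)s$ and $(C+C_2)\,s\log s \leq \log N$. The latter means that $\Prob[B_S] \leq s^{-Cs}$.

Theorem~\ref{theo:LLL}, with $q = N$, now turns a proper $m$-coloring of $G^s$ into a function $x$ satisfying every $B_S$. No vertex $v$ fails in the resulting simulated labeling, since otherwise $x$ would violate $B_{S(v)}$.

The parameters $N$, $t$, $s$, $m$, and $\omega$ do not depend on the size $n$ of $G$. Hence the output at a vertex is determined by the ball of constant radius around it, with its inputs, ports, and the coloring of $G^s$. Theorem~\ref{theo:coloring} supplies this coloring in $O(\log^* n)$ rounds, or with $O(\log^* n)$ probes for each vertex of the ball.
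\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:Borel}]
Choose $N$, $s$, and $\omega$ as above. The Borel graph $G^s$ has a Borel proper coloring with finitely many colors \cite[Proposition 4.6]{KST}. Number the ports at each vertex in the order of the colors of its neighbors. The argument above does not use the finiteness of $G$, so it gives a solution whose value at each vertex is a function of the isomorphism type of a colored and labeled ball of fixed radius. Such a solution is Borel; see \cite[\S4]{Ber}.
\end{proof}

\section{A problem at the threshold}

In this section we prove Theorem~\ref{theo:example}. For a binary string $a$, we write $|a|$ for its length, $a|_j$ for its prefix of length $j$, and $a^-$ for $a$ with its last bit removed. The empty string is $\0$.

\subsection{The problem}

We take $\Delta = 9$. The input gives each vertex $x$ four bits $\alpha(x)$, $\beta(x)$, $\delta(x)$, $\chi(x)$. It also specifies four partial maps $\up$, $\lf$, $\nx$, $\hint$, each of which sends a vertex to itself or to a neighbor. Formally, every vertex and half-edge carries a set of flags, one flag for each map. A flag on $x$ points to $x$, and a flag on a half-edge at $x$ points to the other endpoint. A map is defined at $x$ if exactly one of its flags is present there. We redefine $\alpha(x) \coloneqq \bot$ when $\up(x)$ is undefined, and $\beta(x) \coloneqq \bot$ when $\lf(x)$ is undefined.

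The following instances motivate the definitions and will give the lower bound.

\begin{exmp}[Standard instances]\label{exmp:standard}
Let $h \geq 2$, let $Y$ be the set of binary strings of length at most $h$, and let $\pi_1, \ldots, \pi_L$ list all length-preserving permutations of $Y$. The vertex set is $[L] \times Y \times Y$, and the vertices with first coordinate $g$ form \textbf{block} $g$. Let
\begin{align*}
\up(g,a,w) &\coloneqq (g,a^-,w) &&\text{for } a \neq \0,\\
\lf(g,a,w) &\coloneqq (g,a,w^-) &&\text{for } w \neq \0,\\
\nx(g,a,w) &\coloneqq (g+1,a,w) &&\text{for } g < L,\\
\hint(g,\,a,\,\pi_g(a)|_j) &\coloneqq (g,\,a|_j,\,\pi_g(a)) &&\text{for } 0 \leq j \leq |a|,
\end{align*}
and leave the maps undefined elsewhere. Let $\alpha(g,a,w)$ and $\beta(g,a,w)$ be the last bits of $a$ and $w$, and let $\delta(g,a,w) = 1$ exactly when $|a| = |w|$. The bits $\chi$ are arbitrary. Two distinct vertices are adjacent if one of the maps sends one to the other. The four maps contribute at most $3$, $3$, $2$, and $1$ edges at a vertex, so the maximum degree is at most $9$.
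\end{exmp}

In block $g$, the vertices with $|a| = |w| = k$ form a $2^k \times 2^k$ matrix, and the fixed points of $\hint$ mark the permutation matrix of $\pi_g$ in it. The case $j=0$ gives a single edge from $(g,a,\0)$ to $(g,\0,\pi_g(a))$, so this permutation can be read with $O(2^k)$ probes. The other values of $j$ form a ladder that ties this edge to the marked entry.

Now consider an arbitrary instance. The \textbf{parent} $\pa(x)$ of $x$ is $\lf(x)$ if that is defined, and otherwise $\up(x)$. If both are undefined, $x$ is a \textbf{root}. In these three cases, the \textbf{letter} $\lambda(x)$ of $x$ is $\mathsf{L}_{\beta(x)}$, $\mathsf{U}_{\alpha(x)}$, and $\bot$, respectively. Children and descendants are defined by the map $\pa$, and every vertex counts as its own descendant. If $\pa^d(x)$ is a root, then the \textbf{address} of $x$ is the word $\lambda(\pa^{d-1}(x)) \cdots \lambda(\pa(x))\,\lambda(x)$ of length $d$. For binary strings $a = a_1\ldots a_i$ and $w = w_1 \ldots w_j$, we write
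\[
\adr{a}{w} \,\coloneqq\, \mathsf{U}_{a_1}\cdots\mathsf{U}_{a_i}\mathsf{L}_{w_1}\cdots\mathsf{L}_{w_j}.
\]
In a standard instance, $(g,a,w)$ has address $\adr{a}{w}$.

\begin{defn}[Sound vertices and flaws]
A vertex $x$ is \textbf{sound} if the following hold. Each equality includes the requirement that both sides are defined.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $\lf(x)$ is defined, then $\alpha(\lf(x)) = \alpha(x)$. If $\up(x)$ is defined, then $\beta(\up(x)) = \beta(x)$. If both are defined, then $\up(\lf(x)) = \lf(\up(x))$.
\item\label{S2} If $\nx(x)$ is defined, then $\lambda(\nx(x)) = \lambda(x)$. If moreover $x$ is not a root, then $\nx(\pa(x)) = \pa(\nx(x))$.
\item\label{S3} If $x$ is a root, or if $\up(\lf(x))$ is defined and $\delta(\up(\lf(x))) = 1$, then $\delta(x) = 1$.
\item\label{S4} If $\hint(x)$ and $\lf(x)$ are defined, then $\hint(\lf(x)) = \up(\hint(x))$.
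\end{enumerate}
A vertex $x$ is \textbf{complete} if it has exactly one child with each of the letters $\mathsf{L}_0$, $\mathsf{L}_1$ and, in case $\lf(x)$ is undefined, exactly one child with each of the letters $\mathsf{U}_0$, $\mathsf{U}_1$. A \textbf{flaw} is a vertex that is unsound or incomplete.
\end{defn}

\begin{defn}[The problem $\Pi^\star$]
Each vertex $x$ outputs $R(x), C(x), T(x) \in \{0,1,\bot\}$ and $W(x) \in \{0,1\}$. It is a \textbf{witness} if $\delta(x) = 1$, $R(x) \neq \bot$, $C(x) \neq \bot$, and $x$ is not a fixed point of $\hint$. The rules at $x$ are as follows.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $W(x) = 1$, then $x$ is unsound, or $x$ has a parent and $W(\pa(x)) = 1$.
\item\label{R2} If $W(x) = 0$, $R(x) \neq \bot$, and $\lf(x)$ is defined, then $R(\lf(x)) = \beta(x)$.
\item\label{R3} If $W(x) = 0$, $C(x) \neq \bot$, and $\up(x)$ is defined, then $C(\up(x)) = \alpha(x)$.
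\item\label{R4} If $W(x) = 0$ and $\nx(x)$ is defined, then $R(\nx(x)) = R(x)$ and $C(\nx(x)) = C(x)$.
\item\label{R5} If $x$ is a root, then $T(x) \neq \bot$. If $T(x) \neq \bot$, then $T(y) = T(x)$ for some child $y$ of $x$, or $x$ is a flaw and $T(x) = \chi(x)$, or $x$ is a witness.
\end{enumerate}
\end{defn}

This is an LCL problem of radius $2$. The labels $R$ and $C$ let each row and each column select one entry of a matrix, and \ref{R4} makes the selection the same in all blocks. The bit $W$ waives these rules below an unsound vertex. By \ref{R5}, each root must point to a witness or fetch the bit $\chi$ from a flaw.

\subsection{The upper bound}

We first relate the map $\up$ to addresses.

\begin{lemma}\label{lem:address}
Let $x$ be a descendant of a root $\rho$ with address $\adr{a}{w}$, and suppose that $x, \lf(x), \ldots, \lf^{|w|}(x)$ are sound. If $a = \0$, then $\up(x)$ is undefined. Otherwise, $\alpha(x)$ is the last bit of $a$, and $\up(x)$ is a descendant of $\rho$ with address $\adr{a^-}{w}$.
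\end{lemma}
\begin{proof}
Let $x_j \coloneqq \lf^j(x) = \pa^j(x)$ for $0 \leq j \leq |w|$. The vertex $x_{|w|}$ has address $\adr{a}{\0}$, and the statement holds for it by the definition of an address. By \ref{S1}, all the values $\alpha(x_j)$ are equal. This settles the case $a = \0$ and the assertion about $\alpha(x)$. If $a \neq \0$, then every $\up(x_j)$ is defined, and for $j < |w|$, \ref{S1} gives $\lf(\up(x_j)) = \up(x_{j+1})$ and $\beta(\up(x_j)) = \beta(x_j)$. So $\up(x_j)$ is a child of $\up(x_{j+1})$ with the same letter as $x_j$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:upper}
For every fixed $\gamma \geq 1$, a randomized LCA solves $\Pi^\star$ with $O(\log n/\log\log n)$ probes and error probability at most $n^{-\gamma}$.
\end{prop}
\begin{proof}
Let $k$ be the least positive integer with $(2^k)! \geq n^{\gamma+1}$, so $2^k = O(\log n/\log\log n)$. The seed is a uniformly random permutation $\sigma$ of $\{0,1\}^k$.

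\smallskip
\emph{The labels $W$, $R$, and $C$.} Let $W(x) \coloneqq 1$ exactly when $\pa^j(x)$ is defined and unsound for some $0 \leq j \leq 2k$.

Suppose that $x$ has address $\adr{a}{w}$, where $|a| = k$ and $w$ is a prefix of $\sigma(a)$. Then $R(x)$ is the bit of $\sigma(a)$ that follows $w$, or $0$ if $w = \sigma(a)$. For all other vertices, $R(x) \coloneqq \bot$.

Symmetrically, suppose that $x$ has address $\adr{a}{w}$, where $|w| = k$ and $a$ is a prefix of $\sigma^{-1}(w)$. Then $C(x)$ is the bit of $\sigma^{-1}(w)$ that follows $a$, or $0$ if $a = \sigma^{-1}(w)$. For all other vertices, $C(x) \coloneqq \bot$.

Only addresses of length at most $2k$ matter, so these labels can be computed with $O(k)$ probes.

Rule \ref{R1} holds by the definition of $W$. In the situation of \ref{R2}, $x$ has an address $\adr{a}{w}$ with $w \neq \0$, and $\lf(x)$ has address $\adr{a}{w^-}$. So $R(\lf(x))$ is the last bit of $w$, which is $\beta(x)$. In the situation of \ref{R3}, $x$ and all its ancestors are sound. By Lemma~\ref{lem:address}, $a \neq \0$, the vertex $\up(x)$ has address $\adr{a^-}{w}$, and $C(\up(x))$ is the last bit of $a$, which is $\alpha(x)$.

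For \ref{R4}, let $W(x) = 0$ and $x' \coloneqq \nx(x)$. Induction using \ref{S2} shows that for $0 \leq j \leq 2k$, as long as $\pa^j(x)$ is defined, $\pa^j(x') = \nx(\pa^j(x))$ and this vertex has the same letter as $\pa^j(x)$. Hence either $x$ and $x'$ have the same address, or neither has an address of length at most $2k$. In both cases they receive the same labels $R$ and $C$.

\smallskip
\emph{The label $T$.} Each root $\rho$ selects a descendant $z(\rho)$, its \emph{target}, whose address has length at most $2k$. We set $T \coloneqq \chi(z(\rho))$ on the path from $\rho$ to $z(\rho)$, and $T \coloneqq \bot$ at all vertices on no such path. Paths of different roots are disjoint. Thus \ref{R5} holds provided that every target is a flaw or a witness.

Let $X$ be a set of words of the form $\adr{a}{w}$ that is closed under prefixes. To \emph{inspect} $X$, go through its words by increasing length, breaking ties in a fixed way. For each word $\adr{a}{w}$, find the descendant $\rho[a,w]$ of $\rho$ with that address and test whether it is a flaw, stopping at the first flaw. The descendant exists and is unique, by induction, because the vertices with the shorter prefixes as addresses were found to be complete. An inspection takes $O(|X|)$ probes. The target is selected as follows.
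\begin{enumerate}[label=(\arabic*)]
\item Inspect the words $\adr{a}{\0}$ and $\adr{\0}{w}$ with $|a|, |w| \leq k$. If a flaw is found, it is the target.
\item Otherwise, find the first $a \in \{0,1\}^k$ such that $\hint(\rho[a,\0])$ is undefined or differs from $\rho[\0,\sigma(a)]$, and set $w \coloneqq \sigma(a)$. If there is none, call $\rho$ \emph{unlucky} and let it be its own target.
\item Inspect the words $\adr{a|_i}{w|_j}$ with $0 \leq i,j \leq k$. If a flaw is found, it is the target. Otherwise, the target is $\rho[a,w]$.
\end{enumerate}
This takes $O(2^k + k^2)$ probes. To compute $T(x)$, follow $\pa$ from $x$ for at most $2k$ steps, and if a root is reached, compute its target. So each query costs $O(2^k)$ probes.

We claim that if no flaw is found in step (3), then $z \coloneqq \rho[a,w]$ is a witness. Write $x_{i,j} \coloneqq \rho[a|_i, w|_j]$. All these vertices are sound, and $\lf(x_{i,j}) = x_{i,j-1}$ for $j \geq 1$. By Lemma~\ref{lem:address} and uniqueness, $\up(x_{i,j}) = x_{i-1,j}$ for $i \geq 1$. Applying \ref{S3} to $x_{0,0}, x_{1,1}, \ldots, x_{k,k} = z$ gives $\delta(z) = 1$. Since $w = \sigma(a)$, we have $R(z) = C(z) = 0$. Finally, suppose that $\hint(z) = z$. If $\hint(x_{k,j}) = x_{j,k}$ and $j \geq 1$, then by \ref{S4},
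\[
\hint(x_{k,j-1}) \,=\, \hint(\lf(x_{k,j})) \,=\, \up(x_{j,k}) \,=\, x_{j-1,k}.
\]
Descending from $j = k$ to $j = 0$, we obtain $\hint(\rho[a,\0]) = \rho[\0,w]$, contrary to the choice of $a$. This proves the claim.

The output is therefore a solution unless some root is unlucky. Step (1) does not depend on $\sigma$, and the vertices $\rho[\0,w]$ are distinct because their addresses are. So at most one permutation $\sigma$ makes a given root unlucky, and the error probability is at most $n/(2^k)! \leq n^{-\gamma}$.
\end{proof}

\subsection{The lower bound}

By Theorem~\ref{theo:gap}, it is enough to rule out deterministic \LOCAL{} algorithms with $O(\log^* n)$ rounds. We use the standard instances of Example~\ref{exmp:standard}.

Every vertex of a standard instance is sound. Conditions \ref{S1}--\ref{S3} are immediate. For \ref{S4}, if $x = (g,a,\pi_g(a)|_j)$ with $j \geq 1$, then both sides equal $(g,a|_{j-1},\pi_g(a))$. The flaws are thus the incomplete vertices, and each of them has $|a| = h$ or $|w| = h$. Along an edge, $|a|+|w|$ changes by at most $1$, and so does $g$. Consequently, every flaw is at distance at least $h$ from every root, and blocks $g$ and $g'$ are at distance at least $|g-g'|$.

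\begin{lemma}\label{lem:block}
In every solution to $\Pi^\star$ on a standard instance, $R(g,a,w)$ and $C(g,a,w)$ do not depend on $g$, and some block contains no witness. In any block with no witness, the label $T$ of the root equals $\chi(z)$ for some flaw $z$ of that block.
\end{lemma}
\begin{proof}
All vertices are sound, so \ref{R1} and induction on $|a|+|w|$ give $W \equiv 0$. By \ref{R4}, $R$ and $C$ do not depend on $g$, and we write $R(a,w)$ and $C(a,w)$.

By \ref{R2}, if $R(a,w) \neq \bot$, then $R(a,w|_j)$ is the $(j+1)$-st bit of $w$ for every $j < |w|$. Hence, for each $a$, at most one $w$ of any given length has $R(a,w) \neq \bot$. Similarly, by \ref{R3}, for each $w$, at most one $a$ of any given length has $C(a,w) \neq \bot$. The pairs $(a,w)$ with $|a| = |w|$, $R(a,w) \neq \bot$, and $C(a,w) \neq \bot$ therefore form the graph of a length-preserving partial injection on $Y$. It extends to some $\pi_g$. For each such pair, $(g,a,w) = (g,a,\pi_g(a))$ is a fixed point of $\hint$. So block $g$ contains no witness.

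For the last statement, start at the root and move to a child with the same label $T$ for as long as possible. By \ref{R5}, the vertex $z$ at which this ends is a flaw with $\chi(z) = T(z)$.
\end{proof}

\begin{prop}\label{prop:lower}
No deterministic \LOCAL{} algorithm solves $\Pi^\star$ in $o(\log\log n)$ rounds.
\end{prop}
\begin{proof}
A standard instance with parameter $h$ has $n = L|Y|^2 = 2^{O(h2^h)}$ vertices, so $h = \Omega(\log\log n)$. Suppose that a deterministic algorithm solves $\Pi^\star$ on $n$-vertex instances in fewer than $h$ rounds. Fix the identifiers and ports, and run the algorithm with $\chi \equiv 0$. By Lemma~\ref{lem:block}, some block $g$ has no witness, and its root outputs $T = 0$.

Now change $\chi$ to $1$ on the flaws of block $g$ and run the algorithm again. Since $L \geq (2^h)! \geq 2h+1$, there is a block $g'$ with $|g - g'| \geq h$, and the outputs on that block do not change. By Lemma~\ref{lem:block}, $R$ and $C$ are then unchanged in every block. So block $g$ still has no witness, and its root must now output $T = 1$. But this root is at distance at least $h$ from every changed input, so it still outputs $0$. This is a contradiction.
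\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:example}]
The upper bound is Proposition~\ref{prop:upper}. By Proposition~\ref{prop:lower}, the conclusion of Theorem~\ref{theo:gap} fails for $\Pi^\star$. Hence, for every $N \geq N_0$, every randomized LCA for $\Pi^\star$ makes more than $c\log N/\log\log N$ probes on some $N$-vertex instance. This bound applies to deterministic LCAs as a special case. Thus $\Pi^\star$ has a randomized LCA with $o(\log n)$ probes and no deterministic LCA with $O(\log^* n)$ probes, which refutes Conjecture~\ref{conj:BGR}.
\end{proof}

\end{document}
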